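\documentclass[amsmath,amssymb,prd,onecolumn,nofootinbib]{revtex4}

\begin{document}

\title{Mass, charge and radius of a star in (2+1)-dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all values of the mass, charge and radius that can belong to a static, circularly symmetric, anisotropic star in (2+1)-dimensional gravity with cosmological constant $\Lambda=-1/\ell^2$. The matter is only required to obey the dominant energy condition. No equation of state, mass function or electric field is prescribed. The answer is a pair of inequalities containing one explicit function of $R/\ell$, which decreases from $4/e$ to $1$. For every set of values allowed by them we construct an exact regular interior which joins the charged BTZ metric without a thin ring. We also solve the problem for non-negative pressures and identify the unique configuration of limiting compactness. In particular, a neutral star with BTZ mass $M$ obeys $M<R/\ell$ and $M^2<(4/e)(R^2/\ell^2-M)$, and both constants are optimal.
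\end{abstract}

\maketitle

\section{Introduction}

How much mass and charge can be held at rest inside a given radius is one of the oldest questions about relativistic stars. Buchdahl \cite{Buchdahl} obtained $2M/R\le 8/9$ for perfect fluid spheres whose density does not increase outwards, and Bondi \cite{Bondi} studied the problem in a phase plane. Anisotropic matter, investigated by Bowers and Liang \cite{Bowers}, needs other methods. Andr\'easson \cite{And1,And2} found sharp bounds for neutral and charged spheres with $p_r\ge0$ and $p_r+2p_t\le\rho$. Karageorgis and Stalker \cite{KS} treated neutral spheres with $0\le p_r,p_t\le\rho$. Their sharp value $2M/R\approx0.963$ comes from a numerical integration, and it is approached by a stiff fluid core surrounded by a dense layer.

In (2+1) dimensions the exterior of a star is given by the solution of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{BTZ} or by its charged version \cite{MTZ}. Cruz and Zanelli \cite{Cruz} considered neutral perfect fluids with decreasing density and gave a bound which in our units reads $M\le\frac12(\sqrt{1+4R^2/\ell^2}-1)$. Its derivation was later disputed by Garc\'ia-D\'iaz \cite{GD}, and we shall not use it. Perfect fluid interiors were analysed further by Lubo, Rooman and Spindel \cite{Lubo}, Garc\'ia and Campuzano \cite{Garcia}, and Gundlach and Bourg \cite{Gundlach}. Eiroa and Simeone \cite{Eiroa} studied charged thin rings. Lemos and Quinta \cite{Lemos} worked out the dominant energy condition for a neutral ring around empty anti-de Sitter space.

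Anisotropic and charged interiors have mostly been found one family at a time \cite{Sharma,BRC,Yousaf}. Banerjee, Rahaman and Chattopadhyay \cite{BRC} chose a mass function and an electric field, and integrated the Einstein-Maxwell equations for a linear and a nonlinear equation of state (EOS). They placed a ring of negative energy at the surface, and compared the mass-radius ratio of an example with the four-dimensional value $4/9$. To our knowledge, no sharp bound has been given for charged anisotropic stars in (2+1) dimensions.

Our aim is to decide exactly which charged BTZ exteriors have a physically acceptable interior. Write the exterior potential as $F(r)=-M+r^2/\ell^2-2Q^2\ln(r/\ell)$. We show that \emph{a regular static star of radius $R$ which obeys the dominant energy condition and has this exterior exists if and only if $F(R)>0$ and}
\begin{equation}
\frac12\left[\sqrt{\Gamma+\frac{4R^2}{\ell^2}}-\sqrt{\Gamma+4Q^2}\right]<\sqrt{F(R)}<\sqrt{1+\frac{R^2}{\ell^2}-Q^2}.
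\label{main}
\end{equation}
\emph{If both pressures must also be non-negative, the same statement holds with the right-hand inequality replaced by}
\begin{equation}
\sqrt{F(R)}<\left(1-\frac{Q^2\ell^2}{R^2}\right)\sqrt{1+\frac{R^2}{\ell^2}}.
\label{mainpos}
\end{equation}
Here $\Gamma=\Gamma(R/\ell)$ is given in terms of a parameter $z>1$ by
\begin{equation}
\frac{R^2}{\ell^2}=\frac{e^z-1+cz}{(1+c)^2},\qquad
\Gamma=\frac{4c+(cz+c-1)^2e^{-z}}{(1+c)^2},
\label{Gamma}
\end{equation}
where $c$ is the positive root of the quadratic equation
\begin{equation}
z(z-1)c^2+\left(2e^z-2-4z-z^2\right)c-\left(2e^z-2-z\right)=0.
\label{quad}
\end{equation}
The function $\Gamma$ decreases strictly from $4/e$ at $R\to0$ to $1$ at $R\to\infty$.

The idea that a stiff core with a dense outer layer is extremal comes from Ref.~\cite{KS}. That argument uses the scale invariance of the equations, which the cosmological constant destroys. We therefore compare a general star with a surface formed by a whole family of stiff solutions. In Section II we study this family, and in Section III we give the junction conditions. Section IV proves that the inequalities are necessary and Section V that they are sufficient. Section VI describes the limiting configuration.

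\section{Field equations and interior geometry}

We take the interior line element
\begin{equation}
ds^2=-e^{\nu(r)}dt^2+e^{\mu(r)}dr^2+r^2d\theta^2,\qquad 0\le r\le R.
\label{metric}
\end{equation}
The matter has energy density $\rho$, radial pressure $p_r$ and transverse pressure $p_t$. The electric field is $E=q(r)/r$, and the charge density is $\sigma=e^{-\mu/2}q'/(4\pi r)$. With the normalisation of Ref.~\cite{BRC}, the field equations are
\begin{eqnarray}
8\pi\rho+E^2+\Lambda&=&\frac{\mu'e^{-\mu}}{2r},\label{E1}\\
8\pi p_r-E^2-\Lambda&=&\frac{\nu'e^{-\mu}}{2r},\label{E2}\\
8\pi p_t+E^2-\Lambda&=&\frac{e^{-\mu}}{2}\left(\nu''+\frac{\nu'^2}{2}-\frac{\nu'\mu'}{2}\right).\label{E3}
\end{eqnarray}
From now on we measure lengths in units of $\ell$, so that $\Lambda=-1$. We introduce
\begin{equation}
h=e^{-\mu/2},\qquad w=\tfrac12 rh\nu',\qquad y=h+w.
\end{equation}
The ratio $w/r$ is the acceleration of a static observer, and $y/r$ is the mean curvature of the cylinder $r=\text{const}$. Eqs.~(\ref{E1})-(\ref{E3}) become
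\begin{eqnarray}
8\pi\rho&=&1-E^2-\frac{hh'}{r},\label{rho}\\
8\pi p_r&=&\frac{hw}{r^2}-1+E^2,\label{pr}\\
8\pi p_t&=&h\left(\frac wr\right)'+\frac{w^2}{r^2}-1-E^2.\label{pt}
\end{eqnarray}
Combining them, we obtain
\begin{equation}
rh'=H(r,h,y)-\frac ah,\qquad ry'=K(r,h,y)-\frac bh,
\label{system}
\end{equation}
where
\begin{equation}
H=h-y+\frac{2r^2}{h},\qquad K=3y-2h-\frac{y^2-2r^2}{h},
\end{equation}
\begin{equation}
a=r^2\left[8\pi(\rho-p_r)+2E^2\right],\qquad b=8\pi r^2(\rho-p_t).
\label{ab}
\end{equation}
The matter and the electric field enter Eq.~(\ref{system}) only through $a$ and $b$. Both are non-negative under the dominant energy condition.

\subsection{Solutions admitting a linear EOS}

We need two known neutral families \cite{Garcia}. The first has the stiff EOS $p_r=p_t=\rho$, so that $a=b=0$. Let $c=8\pi\rho(0)\ge0$, $k=1+c$ and $z=\nu(r)-\nu(0)$. The solution is
\begin{equation}
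r^2=\frac{e^z-1+cz}{k^2},\qquad h_c=\frac{e^{z/2}+ce^{-z/2}}{k},\qquad w_c=kr^2e^{-z/2},\qquad 8\pi\rho=ce^{-z}.
\label{stiff}
\end{equation}
The first relation defines $z$ as a smooth increasing function of $r$, with $z'=2kre^{-z/2}/h_c$. Using this derivative one checks Eqs.~(\ref{rho})-(\ref{pt}) directly. We write $y_c=h_c+w_c$ and note that
\begin{equation}
h_cw_c=r^2(1+ce^{-z}),\qquad w_c-h_c=\frac{cz-k}{k}\,e^{-z/2}.
\label{ids}
\end{equation}
Since $y_c^2=(w_c-h_c)^2+4h_cw_c$, these give
\begin{equation}
y_c^2-4r^2=\frac{4c+(cz+c-1)^2e^{-z}}{k^2}.
\label{ysq}
\end{equation}
The member $c=0$ is anti-de Sitter space, for which
\begin{equation}
h_0=\sqrt{1+r^2},\qquad w_0=\frac{r^2}{h_0},\qquad y_0=2h_0-\frac1{h_0}.
\end{equation}

The second family has the EOS $p_r=p_t=-\rho$ with constant $\rho\ge0$, as in the core of a gravastar \cite{Mazur}. It is given by
\begin{equation}
h^2=1+(1-8\pi\rho)r^2,\qquad e^\nu\propto h^2,\qquad w=h-\frac1h.
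\label{vac}
\end{equation}

\subsection{The limiting stiff solution}

We now vary $c$ in Eq.~(\ref{stiff}) at a fixed radius $r>0$. Differentiation gives
\begin{eqnarray}
\partial_cz&=&\frac{2(e^z-1)+(c-1)z}{k(e^z+c)}>0,\label{zc}\\
\partial_ch_c&=&\frac{(e^z-c)(c-1)z-4c(e^z-1)}{2k^2e^{z/2}(e^z+c)},\label{hc}\\
\partial_cw_c&=&\frac{(e^z-1+cz)\left[2k-(c-1)z\right]}{2k^2e^{z/2}(e^z+c)}.
\end{eqnarray}
Adding the last two equations, we find
\begin{equation}
\partial_cy_c=-\frac{\Phi(c,z)}{2k^2e^{z/2}(e^z+c)},\qquad
\Phi=(c-1)\left[2(e^z-1)+cz^2\right]-(c^2+4c-1)z.
\label{Phi}
\end{equation}
The function $\Phi$ is the left-hand side of Eq.~(\ref{quad}). We establish four properties.

(i) \emph{Every zero of $\Phi$ with $c\ge0$ and $z>0$ has $c>1$ and $cz>k$. In particular it has $z>1$.}

For $c\le1$ the inequality $e^z-1>z$ gives $\Phi\le-k^2z<0$. Suppose that $c>1$ and $cz\le k$. Then $2-z\ge(c-1)/c>0$. For $0<z<2$ we have $e^z-1<2z/(2-z)$, which is another form of $z/2<\operatorname{artanh}(z/2)$. Hence
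\[
\frac\Phi z<\frac{4(c-1)}{2-z}+(c-1)cz-(c^2+4c-1)\le4c+(c^2-1)-(c^2+4c-1)=0.
\]

(ii) \emph{For each $r>0$ there is a value $c_*(r)>1$, smooth in $r$, such that $\partial_cy_c$ is positive for $c<c_*$ and negative for $c>c_*$.}

For $z>1$ the quadratic (\ref{quad}) has a positive leading coefficient and a negative constant term. It therefore has exactly one positive root, and $\partial\Phi/\partial c>0$ there. Using $\Phi=0$ to eliminate $c^2+4c-1$, we also find
\[
\frac{\partial\Phi}{\partial z}=(c-1)\left[2e^z-\frac{2(e^z-1)}{z}+cz\right]>0
\]
at this root. By Eq.~(\ref{zc}), the derivative of $\Phi$ with respect to $c$ at fixed $r$ is thus positive at every zero, so there is at most one zero. Now $\Phi<0$ at $c=0$. Moreover $k^2r^2\le k(e^z-1)$, so that $z\to\infty$ as $c\to\infty$, and $\Phi>0$ once $c,z\ge4$. Hence there is exactly one zero. It is simple, and so it depends smoothly on $r$.

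(iii) \emph{$\partial_ch_c<0$ for $0\le c\le c_*(r)$.}

This is immediate from Eq.~(\ref{hc}) if $c\le1$ or $c\ge e^z$. If $1<c<e^z$, then $\Phi\le0$ gives $c(c-1)z<c^2+4c-1\le4c^2$. Thus $(c-1)z<4c$, while $0<e^z-c<e^z-1$, and the numerator in Eq.~(\ref{hc}) is again negative.

Let $h_*(r)$, $w_*(r)$ and $y_*(r)$ denote the values at $c=c_*(r)$. By (ii), $y_*(r)$ is the largest value of $y$ reached by a stiff solution at radius $r$. From (i) and Eq.~(\ref{ids}) we have
\begin{equation}
w_*>h_*,\qquad h_*w_*>r^2.
\label{star}
\end{equation}
Because $\partial_cy_c=0$ at $c_*$, we also have
\begin{equation}
ry_*'=K(r,h_*,y_*).
\label{env}
\end{equation}
We define
\begin{equation}
\Gamma(r)=y_*(r)^2-4r^2.
\label{Gdef}
\end{equation}
By Eqs.~(\ref{stiff}) and (\ref{ysq}), this is the function given in Eq.~(\ref{Gamma}).

(iv) \emph{Both $\Gamma$ and $c_*$ are strictly decreasing, with $\Gamma(0^+)=4/e$ and $\Gamma(\infty)=1$.}

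Eqs.~(\ref{star}) and (\ref{env}) give
\[
r\Gamma'=-\frac{2}{h_*}(w_*-h_*)(y_*w_*-2r^2)<0.
\]
The signs of the partial derivatives in (ii) show that the root $c$ of Eq.~(\ref{quad}) decreases strictly with $z$. Along this root, $z\mapsto r$ is a continuous bijection from $(1,\infty)$ to $(0,\infty)$, by (i) and (ii). It is therefore monotonic. As $z\to1$, (i) gives $c>1/(z-1)\to\infty$, so that $r\to0$ and $\Gamma\to4/e$. As $z\to\infty$, the root stays bounded, and dividing $\Phi=0$ by $e^z$ gives $c\to1$. Then $r\to\infty$ and $\Gamma\to1$. In particular $z$ increases with $r$, so $c_*$ decreases with $r$.

\section{Junction conditions}

For $r>R$ we have $\rho=p_r=p_t=0$ and $E=Q/r$. The field equations give the charged BTZ metric
\begin{equation}
e^\nu=e^{-\mu}=F(r)=-M+r^2-2Q^2\ln r.
\end{equation}
Empty anti-de Sitter space has $M=-1$ and $Q=0$. (The coefficient of the logarithm is called $Q^2$ in Ref.~\cite{BRC}. Our $Q$ is the limit of $q$ at the surface from outside.) Just outside the star, $h$, $w$ and $y$ take the values
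\begin{equation}
f=\sqrt{F(R)},\qquad w_R=\frac{R^2-Q^2}{f},\qquad y_R=f+w_R.
\label{ext}
\end{equation}
The additive constant in the interior $\nu$ is fixed by $e^{\nu(R)}=f^2$.

A ring at $r=R$ has line density $\Sigma$ and pressure $\Pi$ given by the Lanczos equations \cite{Israel},
\begin{equation}
8\pi R\,\Sigma=h(R)-f,\qquad 8\pi R\,\Pi=w_R-w(R),
\label{lanczos}
\end{equation}
where $h(R)$ and $w(R)$ are the interior values. The junction carries no energy, stress or charge precisely when
\begin{equation}
h(R)=f,\qquad w(R)=w_R,\qquad q(R)=Q.
\label{junction}
\end{equation}
By Eq.~(\ref{pr}), if the first and third conditions hold, the second is equivalent to $p_r(R)=0$. Note that $\Sigma$ vanishes whenever $\mu$ is continuous. The negative line density found in Ref.~\cite{BRC} contains the sum of the inner and outer terms in place of their difference.

\section{Physical analysis}

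By a regular star obeying the dominant energy condition we mean a solution of the form (\ref{metric}) with the following properties.

$\bullet$ The functions $\mu$, $\nu'$ and $q$ are continuous and piecewise continuously differentiable on $[0,R]$. The density may thus jump at finitely many radii, but there are no thin rings.

$\bullet$ The centre is regular: $\mu(0)=0$, and $\rho$, $p_r$, $p_t$, $E$ and $\sigma$ are bounded.

$\bullet$ The matter satisfies $|p_r|\le\rho$ and $|p_t|\le\rho$, and $\rho$ does not vanish almost everywhere.

$\bullet$ The junction conditions (\ref{junction}) hold.

No other restriction is placed on the density, the anisotropy or the charge distribution. Eqs.~(\ref{rho}) and (\ref{pr}) show that
\begin{equation}
0<h\le h_0,\qquad h=1+O(r^2),\qquad w=O(r^2).
\label{basic}
\end{equation}

\subsection{Lower bound on the surface potential}

On the domain $r>0$, $0<h\le h_0(r)$ we define
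\begin{equation}
Y(r,h)=\begin{cases}
y_c(r)&\text{if } h=h_c(r)\text{ with }0\le c\le c_*(r),\\
y_*(r)&\text{if } h\le h_*(r).
\end{cases}
\end{equation}
By (iii), $Y$ is well defined and each piece is smooth up to the curve $h=h_*(r)$. On the first piece $Y_h=\partial_cy_c/\partial_ch_c$. This is negative for $h>h_*$ and vanishes at $h=h_*$. The two pieces therefore have the same value and gradient on the common curve, and $Y$ is continuously differentiable. It satisfies
\begin{equation}
Y_h\le0,\qquad y_0\le Y\le y_*,\qquad Y>h.
\label{Yprop}
\end{equation}

Consider the quantity
\begin{equation}
D(r,h)=rY_r+H(r,h,Y)\,Y_h-K(r,h,Y).
\end{equation}
For $h\ge h_*$ the graph of $Y$ consists of solutions of Eq.~(\ref{system}) with $a=b=0$, so $D=0$. For $h<h_*$, Eq.~(\ref{env}) gives $D=K(r,h_*,y_*)-K(r,h,y_*)$. By Eq.~(\ref{star}),
\[
y_*^2-2r^2-2h_*^2=(w_*^2-h_*^2)+2(h_*w_*-r^2)>0.
\]
Hence $\partial_hK(r,h,y_*)=(y_*^2-2r^2)/h^2-2$ is positive for $h\le h_*$. It follows that $D>0$ for $h<h_*$.

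Now take any interior with the first three properties listed above, and put $\delta(r)=y(r)-Y(r,h(r))$. From Eq.~(\ref{system}) we obtain the identity
\begin{equation}
r\delta'=\kappa\,\delta-S,\qquad \kappa=3-\frac{y+Y}{h}+Y_h,\qquad S=D+\frac{b-aY_h}{h}.
\label{delta}
\end{equation}
Each of the three terms $D$, $b/h$ and $-aY_h/h$ is non-negative, so $S\ge0$.

Wherever $\delta>0$ we have $y>Y>h$, and so $\kappa<1$. Thus $\delta/r$ is non-increasing on every interval on which $\delta>0$. Suppose that $\delta(r_1)>0$, and let $(r_0,r_1]$ be the largest interval of this form on which $\delta>0$. There $\delta/r\ge\delta(r_1)/r_1>0$. If $r_0>0$, this contradicts $\delta(r_0)=0$. If $r_0=0$, it contradicts the estimate $\delta\le y-y_0=O(r^2)$, which follows from Eqs.~(\ref{basic}) and (\ref{Yprop}). We conclude that
\begin{equation}
y(r)\le Y(r,h(r))\le y_*(r),\qquad 0<r\le R.
\label{ybound}
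\end{equation}

Next we show that \emph{$y(R)=y_*(R)$ holds only if the interior is the neutral stiff solution with $c=c_*(R)$.} Equality requires $\delta(R)=0$ and $h(R)\le h_*(R)$. By Eq.~(\ref{delta}), the function $\delta\exp(-\int\kappa\,dr/r)$ is non-increasing. It is non-positive and vanishes at $R$, so $\delta\equiv0$ and $S\equiv0$. This gives $h\ge h_*$, $b=0$ and $aY_h=0$ throughout.

We can then write $h=h_{c(r)}(r)$ and $y=y_{c(r)}(r)$, with $c(r)\le c_*(r)$ and $c(R)=c_*(R)$. The first of Eqs.~(\ref{system}) becomes $rc'\,\partial_ch_c=-a/h$, so $c'\ge0$ by (iii). For $r<R$, property (iv) now gives $c(r)\le c_*(R)<c_*(r)$. Hence $Y_h<0$ there, which forces $a=0$. It follows that $c$ is constant and, by Eq.~(\ref{ab}), that $E=0$.

This stiff solution has $p_r(R)>0$, so it cannot satisfy the junction conditions (\ref{junction}). Every regular star therefore has $y_R<y_*(R)$. By Eqs.~(\ref{Gdef}) and (\ref{ext}), this is
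\begin{equation}
f^2-\sqrt{\Gamma+4R^2}\,f+R^2-Q^2<0.
\label{fquad}
\end{equation}
The roots of the left-hand side are
\begin{equation}
f_\pm=\tfrac12\left[\sqrt{\Gamma+4R^2}\pm\sqrt{\Gamma+4Q^2}\right].
\end{equation}
Thus $f>f_-$, which is the left-hand inequality in (\ref{main}).

\subsection{Upper bounds on the surface potential}

Let $N=e^{[\nu(r)-\nu(0)]/2}$, so that $N'/N=w/(rh)$. Eqs.~(\ref{rho})-(\ref{pt}) give
\begin{equation}
\left(\frac Nh\right)'=\frac{8\pi rN}{h^3}(\rho+p_r),\qquad
\left[N(w-h)\right]'=\frac{rN}{h}\left[8\pi(\rho+p_t)+2E^2\right].
\label{mono}
\end{equation}
Both right-hand sides are non-negative. Integrating from the centre, we obtain $N\ge h$ and $N(h-w)\le1$, and hence $h(h-w)\le1$.

Equality at $R$ would require both right-hand sides in Eq.~(\ref{mono}) to vanish throughout. Then $E=0$ and $p_r=p_t=-\rho$. Conservation of the stress tensor makes $p_r$ constant, and $p_r(R)=0$ leaves no matter at all. So for a star
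\begin{equation}
f(f-w_R)=f^2-R^2+Q^2<1,
\label{upper}
\end{equation}
which is the right-hand inequality in (\ref{main}).

Suppose now that $p_t\ge0$, and put $u=w/r$. Eq.~(\ref{pt}) gives $hu'\ge1-u^2$, with $u(0)=0$. Thus $u$ increases whenever $|u|<1$, and it cannot fall below $1$ after reaching that value. Either $u(R)\ge1$, or $0\le u<1$ throughout and
\[
\operatorname{artanh}u(R)\ge\int_0^R\frac{dr}{h}>\int_0^R\frac{dr}{h_0}=\operatorname{arsinh}R.
\]
The second inequality is strict because matter is present. In both cases $u(R)>R/\sqrt{1+R^2}$, that is,
\begin{equation}
w_R>w_0(R).
\label{wpos}
\end{equation}
By Eq.~(\ref{ext}), this is the same as (\ref{mainpos}). It implies $|Q|<R$. It also implies (\ref{upper}), because then $f^2<(1-Q^2/R^2)(1+R^2)\le1+R^2-Q^2$.

\section{Energy conditions and exact stars}

We now prove the converse. Let $R$, $Q$ and $f>0$ satisfy (\ref{main}). In this section $h_0$, $w_0$, $y_0$, $h_c$, $w_c$, $y_c$ and $y_*$ are evaluated at $r=R$.

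The right-hand inequality in (\ref{main}) gives $f<h_0$. Since $h_0+(R^2-Q^2)/h_0\le y_0<y_*$, the number $h_0$ lies between $f_-$ and $f_+$. Hence $f_-<f<f_+$, and therefore $y_R<y_*$. We shall build the star from a neutral core and a charged layer of finite width.

\subsection{Choice of the core}

We look for one of the solutions of Section II A whose values $\hat h$, $\hat w$ at $r=R$ satisfy
\begin{equation}
\hat h-f>w_R-\hat w>0.
\label{cone}
\end{equation}
The first inequality says that $\hat h+\hat w>y_R$. There are three cases.

(a) Let $y_R\ge y_0$. By (ii) there is a $c\in[0,c_*)$ with $y_c=y_R$. We claim that $f<h_c$. Put $\varphi(s)=s+R^2/s$, which decreases for $s<R$ and increases for $s>R$. We have $y_R\le\varphi(f)$. If $f\ge R$, then $\varphi(f)<\varphi(h_0)=y_0$, a contradiction. So $f<R$. If $h_c\le f$, then $c>0$, and Eq.~(\ref{ids}) gives $y_c>\varphi(h_c)\ge\varphi(f)\ge y_R$, again a contradiction. Thus $w_R-w_c=h_c-f>0$. Increasing $c$ slightly raises $y_c$ and produces a stiff core with $c>0$ that satisfies (\ref{cone}).

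(b) Let $y_R<y_0$ and $w_R>w_0$. By continuity, a stiff core with sufficiently small $c>0$ satisfies (\ref{cone}).

(c) Let $y_R<y_0$ and $w_R\le w_0$. We use the core (\ref{vac}), for which $\hat h$ can take any value in $(0,h_0]$. The sum $\hat h+\hat w=2\hat h-1/\hat h$ increases from $-\infty$ to $y_0$ on this interval. Choose $\hat h<h_0$ so that the sum equals $y_R$. By (\ref{upper}), $y_R>2f-1/f$, and so $w_R-\hat w=\hat h-f>0$. Increasing $\hat h$ slightly gives (\ref{cone}).

All these cores are regular and obey the dominant energy condition. If (\ref{mainpos}) holds, case (c) does not occur, and the core has positive pressure.

\subsection{The charged layer}

We use the core for $r\le R-\epsilon$. Let $v_1$ and $u_1$ be its values of $h/r$ and $w/r$ at $R-\epsilon$. In the layer we put $\tau=(r-R+\epsilon)/\epsilon\in[0,1]$ and
\begin{equation}
\frac hr=(1-\tau)v_1+\tau\frac fR,\qquad
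\frac wr=(1-\tau)u_1+\tau\frac{w_R}R,\qquad
E=\frac QR\min\left(1,\frac\tau{\tau_0}\right),
\label{layer}
\end{equation}
where $0<\tau_0\le1$. Then $\nu'=2w/(rh)$ is a rational function, so $\nu$ is elementary. Defining $\rho$, $p_r$ and $p_t$ by Eqs.~(\ref{rho})-(\ref{pt}) gives an exact solution. The functions $h$, $w$ and $q$ are continuous, the charge density is bounded, and the junction conditions (\ref{junction}) hold.

As $\epsilon\to0$, the function $h$ stays bounded and bounded away from zero in the layer. Uniformly in $\tau$ and $\tau_0$ we have
\begin{equation}
8\pi\rho=\frac{h(\hat h-f)}{R\epsilon}+O(1),\qquad
8\pi p_t=\frac{h(w_R-\hat w)}{R\epsilon}+O(1),\qquad
p_r=O(1).
\end{equation}
By (\ref{cone}), every sufficiently small $\epsilon>0$ gives $\rho>p_t>0$ and $\rho>|p_r|$ in the layer. This proves that (\ref{main}) is sufficient.

In cases (a) and (b) we can also arrange that $p_r\ge0$. For small $\epsilon$, the function $g(\tau)=hw/r^2-1$ is concave, since $hw/r^2$ is the product of a decreasing and an increasing linear function. Moreover $g(0)>0$, because the core pressure is positive, and $g(1)=-Q^2/R^2$. Choose $\tau_0$ so that $g\ge0$ on $[0,\tau_0]$. On this interval $8\pi p_r=g+E^2\ge0$. For $\tau\ge\tau_0$ we have $8\pi p_r=g+Q^2/R^2$, which is non-negative by concavity. This proves the statement for non-negative pressures.

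\subsection{Mass-radius relation and compactness}

We now restore $\ell$. For $|Q|<R/\ell$, the result (\ref{main}) says that the possible masses fill the interval
\begin{equation}
Q^2-1<M+2Q^2\ln\frac R\ell<\frac12\sqrt{\left(\Gamma+\frac{4R^2}{\ell^2}\right)\left(\Gamma+4Q^2\right)}-\frac\Gamma2-Q^2.
\label{mass}
\end{equation}
In this range $F$ increases for $r>R$, so the exterior has no horizon. The surface redshift seen by a static observer at $r_o>R$ is
\begin{equation}
\mathcal Z_s=\left[1+\frac{(r_o^2-R^2)/\ell^2-2Q^2\ln(r_o/R)}{f^2}\right]^{1/2}-1.
\end{equation}
Its least upper bound is obtained by putting $f=f_-$, and is finite. Larger charges, $R^2/\ell^2\le Q^2<1+R^2/\ell^2$, are possible only if the transverse pressure is negative somewhere. For these charges the exterior may contain horizons.

For a neutral star the interval (\ref{mass}) becomes
\begin{equation}
-1<M<M_{\max}(R)=\frac12\left[\sqrt{\Gamma^2+\frac{4\Gamma R^2}{\ell^2}}-\Gamma\right].
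\label{neutral}
\end{equation}
Replacing $\Gamma$ by $1$ gives the bound of Cruz and Zanelli \cite{Cruz}. Since $\Gamma>1$, anisotropic stars obeying the dominant energy condition can exceed that value at every radius. Replacing $\Gamma$ by $(1+R^2/\ell^2)^{-1}$ gives the bound $M\le R^2/(\ell^2+R^2)$ for a ring around empty space \cite{Lemos}. As an example, $z=2$ in Eqs.~(\ref{Gamma}) and (\ref{quad}) gives $c\approx2.135$, $R\approx1.04\,\ell$, $\Gamma\approx1.27$ and $M_{\max}\approx0.70$. The other two expressions give $0.66$ and $0.52$.

Two simple inequalities follow for neutral stars:
\begin{equation}
M^2<\frac4e\left(\frac{R^2}{\ell^2}-M\right),\qquad\qquad \frac MR<\frac1\ell.
\label{simple}
\end{equation}
To prove them we again set $\ell=1$. The first holds because $M^2/f^2=y_R^2-4R^2<\Gamma<4/e$. Its constant is optimal, since $M^2/f^2\to\Gamma$ as $M\to M_{\max}$ and $\Gamma(0^+)=4/e$.

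The second is clear for $R\le1$, since $M<R^2$. For $R>1$, the inequality $M_{\max}<R$ is equivalent to $(\Gamma-1)(R-1)<1$. Using $c<k$ and $z<2e^{z/2}$ in Eq.~(\ref{Gamma}), we get $R<1+e^{z/2}/k$. Using $4c\le k^2$, we get $\Gamma-1<c^2(z+1)^2e^{-z}/k^2$. Therefore
\[
(\Gamma-1)(R-1)<\frac{c^2}{(1+c)^3}\,(z+1)^2e^{-z/2}\le\frac4{27}\cdot16\,e^{-3/2}<1.
\]
The constant is optimal because $\Gamma(\infty)=1$ gives $M_{\max}/R\to1$ as $R\to\infty$.

The criterion also tests a proposed model without any computation of its pressures. The family of Ref.~\cite{BRC} with $E(0)=0$ has $\mu=Ar^2$ and $E^2=(1-e^{-Ar^2})/\ell^2$. At the radius where $p_r=0$, the inequality (\ref{mainpos}) with $Q=q(R)$ reads $e^{AR^2}<1+R^2/\ell^2$. This requires $A<1/\ell^2$. The values used there, $A=0.3$ and $1/\ell^2=0.04$, therefore force a negative transverse pressure somewhere in the star, for either EOS.

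\section{Equilibrium configuration}

The limit $f=f_-$ is not reached by a regular star. It is reached if we allow a thin, possibly charged, ring at the surface which obeys the dominant energy condition $|\Pi|\le\Sigma$. We take $\ell=1$ and $|Q|<R$, so that $f_->0$.

The derivation of (\ref{ybound}) did not use the junction conditions. Together with Eq.~(\ref{lanczos}) it gives
\begin{equation}
y_R=y(R)-8\pi R(\Sigma-\Pi)\le y(R)\le y_*(R).
\end{equation}
Hence $f\ge f_-$ also in the presence of a ring. Equality requires $\Pi=\Sigma$ and $y(R)=y_*(R)$. By Section IV A, the interior is then the neutral stiff solution with
\begin{equation}
8\pi\rho(0)=c_*(R),\qquad \nu(R)-\nu(0)=z,
\end{equation}
where $z$ is the parameter in Eq.~(\ref{Gamma}). The ring carries all the charge and has
\begin{equation}
\Sigma=\Pi=\frac{h_*(R)-f_-}{8\pi R}.
\end{equation}
At $f=h_*(R)$ the left-hand side of (\ref{fquad}) equals $R^2-Q^2-h_*w_*$, which is negative by Eq.~(\ref{star}). So $h_*(R)>f_-$, and the ring has positive energy. Conversely, this core and ring satisfy Eq.~(\ref{lanczos}) with $f=f_-$.

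Thus for each $R$ and each $|Q|<R$ there is exactly one configuration of limiting compactness. Its core does not depend on the charge, and its central density is finite.

\section{Conclusion}

We have found the complete range of mass, charge and radius of static circularly symmetric stars in (2+1)-dimensional anti-de Sitter gravity under the dominant energy condition, both with and without tensions. Each allowed exterior has an exact regular interior, made of a core with a linear EOS and a charged layer, and no ring is needed at the surface. The most compact configuration is a stiff core inside a stiff charged ring. For neutral stars, the role of Buchdahl's ratio is played by the sharp inequality $M/R<1/\ell$.

The analysis concerns equilibria of the form (\ref{metric}), for which the circumference increases outwards. We have not restricted the charge-to-mass ratio of the matter, and we make no claim about stability. It remains to find how much of the allowed range is occupied by stable stars, and how the range changes with rotation.

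\end{document}
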